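\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\begin{document}

\begin{frontmatter}

\title{Error expansions for the fractional Adams method
with non-smooth solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diethelm, Ford and Freed conjectured that the error of their
predictor--corrector method for a fractional differential equation of
order~$\alpha$ has an asymptotic expansion in the powers $h^{2j}$ and
$h^{j+\alpha}$ of the step size. Using Laplace transforms, we show that the
conjecture fails for every non-integer~$\alpha$, even for a linear problem
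with a $C^\infty$ solution. We then prove the correct expansion, to all
orders, for nonlinear systems and with no smoothness assumed of the
solution. It involves the powers $h^{2j}$ and $h^{j+k\alpha}$ for
$j,k\ge1$, with logarithmic factors that can occur only if $\alpha$ is
rational. Richardson extrapolation on uniform grids therefore attains any
prescribed order.
\end{abstract}

\end{frontmatter}

\section{Introduction}
Let $\alpha>0$, and consider a system of fractional differential equations
\begin{equation}\label{eq: ivp}
D^\alpha y=f(t,y)\quad\text{for $0<t\le T$,}\quad
\text{with $y^{(k)}(0)$ given for $0\le k<\alpha$.}
\end{equation}
The unknown takes values in~$\R^d$, and $D^\alpha$ is the Caputo derivative.
We work with the equivalent Volterra equation~\cite{Diethelm2010}
\begin{equation}\label{eq: Volterra}
y=G+Jf(\cdot,y),\qquad
Ju(t)=\int_0^t\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)}\,u(s)\,ds,
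\end{equation}
where $G$ is the Taylor polynomial formed from the initial values. Unless
stated otherwise, we assume that
\begin{equation}\label{eq: F}
f(t,y)=F(t,t^\alpha,y),\quad
\text{with $F\in C^\infty$ and $\partial_yF$ bounded.}
\end{equation}
The bound on~$\partial_yF$ is only a convenience, and is removed in
Section~\ref{sec: error}. The dependence on~$t^\alpha$ is optional; it
admits the familiar test problems in which $f$ is manufactured to make
$D^\alpha y$ smooth. For a smooth~$f$, both $y$ and $D^\alpha y$ typically
contain a term~$t^\alpha$.

A standard solver for~\eqref{eq: ivp} is the fractional Adams method of
Diethelm, Ford and Freed~\cite{DFF2002,DFF2004}. They proved that its
approximations $U_n\approx y(t_n)$, at the points~$t_n=nh$, have an error of
order $h^{\min(2,1+\alpha)}$ if $D^\alpha y\in C^2[0,T]$. To justify
Richardson extrapolation they conjectured that, if $D^\alpha y$ is
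sufficiently smooth and $h=T/N$, then
\begin{equation}\label{eq: conjecture}
y(T)-U_N=\sum_{j=1}^{k_1}c_jh^{2j}+\sum_{j=1}^{k_2}d_jh^{j+\alpha}
  +O(h^{k_3}),
\end{equation}
where $k_3>\max(2k_1,k_2+\alpha)$ and the number of terms is governed by the
smoothness; see also \cite[Appendix~C]{Diethelm2010}. We know of no proof or
counterexample in the literature.

Later studies of the method supplied error bounds under other
hypotheses~\cite{LiTao2009} and on graded meshes~\cite{LiuRobertsYan2018},
as well as a linear stability theory~\cite{Garrappa2010}. Expansions of the
error in the underlying quadrature rules, applied to a \emph{given}
integrand, go back to Navot~\cite{Navot1961} and to de Hoog and
Weiss~\cite{deHoogWeiss1973}. For equations, Diethelm and
Walz~\cite{DiethelmWalz1997} expanded the error of a different scheme,
applied to a linear problem with a smooth solution, and L\"u and
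Huang~\cite{LuHuang2006} studied extrapolation of a modified trapezoidal
rule for nonlinear equations. Lubich's fractional multistep
methods~\cite{Lubich1986} reach high order by another route, cancelling the
singular terms with starting weights. Extrapolation is also used for the
fractional Riccati equations of mathematical
finance~\cite{CallegaroGrasselliPages2021}, whose solutions are not smooth.
As far as we know, no expansion to all orders has been proved for the Adams
method, with or without smoothness of~$y$.

We show that \eqref{eq: conjecture} is false for every non-integer~$\alpha$,
and we find what replaces it. Put
\[
\Lambda_1=\{\,2j:j\ge1\,\}\cup\{\,j+k\alpha:j\ge1,\ k\ge1\,\},
\]
where $j$ and $k$ are integers. Our main result states that, for every
$K>0$ not in~$\Lambda_1$ and under~\eqref{eq: F} alone,
\begin{equation}\label{eq: main}
U_n=y(t_n)+\sum_{\substack{\gamma\in\Lambda_1\\ \gamma<K}}\
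  \sum_{0\le l\le\gamma/\delta}n^{-\gamma}(\log n)^l\phi_{\gamma l}(t_n)
  +O(n^{-K}),
\end{equation}
uniformly for $0<t_n\le T$. Here $\delta=\min(1,\alpha)$, the
coefficients~$\phi_{\gamma l}$ are bounded and independent of~$h$, and only
$l=0$ occurs if $\alpha$ is irrational. Since $n^{-1}=h/t_n$, at a fixed
time \eqref{eq: main} is an expansion in powers of~$h$, with a remainder of
order~$t_n^{-K}h^K$.

The additional terms are really present. All the powers $h^{1+k\alpha}$ and
$h^{2+k\alpha}$, $k\ge1$, occur for a linear problem in which $f$, $y$ and
$D^\alpha y$ are $C^\infty$. In particular, if $\alpha<1/2$ then
\eqref{eq: conjecture} already omits a term larger than~$h^2$. A logarithm
occurs in an example with~$\alpha=1/2$.

The method of proof comes from McLean and
Mustapha~\cite{McLeanMustapha2015}, who analysed a discontinuous Galerkin
scheme for a linear fractional diffusion equation with non-smooth data. They
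expressed the generating function of the weights through a polylogarithm,
continued it to a cut strip, and moved the inversion integral onto a Hankel
contour. The Adams weights have generating functions of the same kind. Our
problem is nonlinear, however, so no single integral represents the error.
We apply the contour argument to each term of an expansion that describes
the first few time steps, and show that the resulting class of terms is
closed under the operations in the scheme. Once these terms are removed,
what remains vanishes to high order at~$t=0$, and can be treated by the
successive corrections familiar for ordinary differential
equations~\cite{Gragg1965,HairerLubich1984}. Bookkeeping in the two
variables $t$ and~$h/t$ is borrowed from the theory of polyhomogeneous
expansions~\cite{Grieser2001}.

To define the scheme, let $b_0=0$ and $a_0=1/\Gamma(2+\alpha)$, and
for~$k\ge1$ let
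\[
b_k=\frac{k^\alpha-(k-1)^\alpha}{\Gamma(1+\alpha)},\qquad
a_k=\frac{(k+1)^{1+\alpha}-2k^{1+\alpha}+(k-1)^{1+\alpha}}
  {\Gamma(2+\alpha)}.
\]
With $U_0=y(0)$ and $f_j=f(t_j,U_j)$, one predicts and then corrects $m$
times,
\begin{align*}
U_n^{[0]}&=G(t_n)+h^\alpha\sum_{j=0}^{n-1}b_{n-j}f_j,\\
U_n^{[i]}&=G(t_n)+h^\alpha\biggl(\bar a_nf_0+\sum_{j=1}^{n-1}a_{n-j}f_j
  +a_0f\bigl(t_n,U_n^{[i-1]}\bigr)\biggr),\quad1\le i\le m,
\end{align*}
and puts $U_n=U_n^{[m]}$. Here
$\bar a_n=n^\alpha/\Gamma(1+\alpha)-\sum_{k<n}a_k$. The Adams method is the
case~$m=1$, but we prove \eqref{eq: main} for every~$m\ge1$. For the
explicit Euler method, $m=0$, we prove it with $\Lambda_1$ replaced by the
larger set
\[
\Lambda_0=\{\,j+k\alpha:j\ge1,\ k\ge0\,\}.
\]

Both formulae are exact when $f$ is constant. Subtracting~$f_0$ from~$f$
and adding $f_0t^\alpha/\Gamma(1+\alpha)$ to~$G$ therefore changes neither
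$y$ nor~$U_n$, and so we assume from now on that
\[
f(0,y(0))=0\quad\text{and}\quad
\text{$G$ is a polynomial in $t$ and~$t^\alpha$.}
\]
A \emph{grid function} is a family $v_n=v_n(h)$ defined for $0<h\le T$ and
$1\le n\le T/h$. We identify a function of~$t$ with its values at the
points~$t_n$, and write $f(v)_n=f(t_n,v_n)$ and
\[
(w*v)_n=\sum_{j=1}^nw_{n-j}v_j,\qquad Pv=h^\alpha b*v,\qquad
Qv=h^\alpha a*v.
\]
If we set $v_0=0$, then $Pv$ and $Qv$ are the results of applying~$J$ to the
left-endpoint piecewise constant interpolant and to the piecewise linear
interpolant of~$v$. The scheme now reads $U=\Phi_m(U)$, where
\begin{equation}\label{eq: Phi}
\begin{aligned}
\Phi_0(v)&=G+Pf(v),\\
\Phi_i(v)&=G+Qf(v)+a_0h^\alpha\bigl[f(\Phi_{i-1}(v))-f(v)\bigr]
  \quad\text{for $i\ge1$.}
\end{aligned}
\end{equation}
The last term is a source of powers missing from~\eqref{eq: conjecture}: it
multiplies the whole expansion of the predictor's error by~$h^\alpha$.

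Section~\ref{sec: integral rep} derives two expansions for discrete
convolutions and introduces the class of grid functions in which we work.
Theorem~\ref{thm: closure} lists the properties of this class, whose
verification is postponed to Section~\ref{sec: technical}. In
Section~\ref{sec: error} we first give a basic error bound, and then prove
\eqref{eq: main} as Theorem~\ref{thm: main}. Section~\ref{sec: examples}
contains the counterexample to~\eqref{eq: conjecture} and the example with a
logarithm.

\section{Integral representations}\label{sec: integral rep}
We write
\[
\hat u(z)=\int_0^\infty e^{-zt}u(t)\,dt\quad\text{and}\quad
\tilde w(z)=\sum_nw_ne^{-nz}
\]
for the continuous and discrete Laplace transforms. The polylogarithm
$\Li_{-\beta}(e^{-z})=\sum_{n\ge1}n^\beta e^{-nz}$, defined for~$\Re z>0$,
is entire in~$\beta$. If $\beta$ is not a negative integer, then
\cite[Section~1.11]{Erdelyi1953}
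\begin{equation}\label{eq: Lindelof}
\Li_{-\beta}(e^{-z})=\Gamma(1+\beta)z^{-\beta-1}
  +\sum_{k=0}^\infty\zeta(-\beta-k)\,\frac{(-z)^k}{k!}
  \quad\text{for $|z|<2\pi$,}
\end{equation}
where $\zeta$ is the Riemann zeta function. This formula continues the left
side analytically to the disc cut along the negative real axis.

Shifting indices, we find that
\[
\tilde a(z)=(e^z-2+e^{-z})\,\frac{\Li_{-1-\alpha}(e^{-z})}{\Gamma(2+\alpha)}
\quad\text{and}\quad
\tilde b(z)=(1-e^{-z})\,\frac{\Li_{-\alpha}(e^{-z})}{\Gamma(1+\alpha)}.
\]
In the notation of~\cite{McLeanMustapha2015}, these are $\tilde\beta(z)$
with~$\nu=1+\alpha$ and $e^{-z}\psi(z)$ with~$\nu=\alpha$.
By~\eqref{eq: Lindelof}, for $w\in\{a,b\}$,
\begin{equation}\label{eq: symbol}
\tilde w(z)=z^{-\alpha}A^w(z)+B^w(z)\quad\text{for $|z|<2\pi$,}
\end{equation}
where $A^w=\sum_{p\ge0}A^w_pz^p$ and $B^w=\sum_{p\ge0}B^w_pz^p$ are analytic
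in the whole disc, with
\begin{equation}\label{eq: AB}
\begin{aligned}
A^a(z)&=\biggl(\frac{\sinh(z/2)}{z/2}\biggr)^2,&\qquad B^a(z)&=O(z^2),\\
A^b(z)&=\frac{1-e^{-z}}{z},&
B^b(z)&=\frac{\zeta(-\alpha)}{\Gamma(1+\alpha)}\,z+O(z^2).
\end{aligned}
\end{equation}
Note that $A^a$ is even. The first lemma is an instance of singularity
analysis for polylogarithms, as in Flajolet~\cite{Flajolet1999}.

\begin{lemma}\label{lem: powers}
Let $w\in\{a,b\}$ and $V_n=n^\beta(\log n)^l$, with $\beta$ real and $l\ge0$
an integer. As $n\to\infty$,
\begin{multline}\label{eq: powers}
(w*V)_n\sim\sum_{p\ge0}A^w_p\,n^{\beta+\alpha-p}\pi_p(\log n)
  +\sum_{p\ge0}B^w_p\,n^{\beta-p}\varpi_p(\log n)\\
  +\sum_{p\ge0}c_p\,n^{\alpha-1-p},
\end{multline}
where $\pi_p$ and $\varpi_p$ are polynomials of degree at most~$l$, or at
most $l+1$ if $\beta$ is a negative integer. If $l=0$ and $\beta$ is not a
negative integer, then
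\[
\pi_p=\frac{\Gamma(1+\beta)}{\Gamma(1+\beta+\alpha-p)},\qquad
\varpi_p=\frac{\Gamma(1+\beta)}{\Gamma(1+\beta-p)},\qquad
c_0=\frac{\zeta(-\beta)}{\Gamma(\alpha)}.
\]
If $l=0$, $w=a$ and $\beta$ is a positive integer, then $c_p=0$ whenever
$\beta+1+p$ is odd.
\end{lemma}
\begin{proof}
We have $\widetilde V(z)=\partial_\beta^l\Li_{-\beta}(e^{-z})$. Take the
$l$th Laurent coefficient, with respect to~$\beta$, of both sides
of~\eqref{eq: Lindelof}. Because $\Gamma(1+\beta)$ has only simple poles,
located at the negative integers, we obtain
\[
\widetilde V(z)=z^{-\beta-1}\chi(\log z)+H(z),
\]
where $H$ is analytic for~$|z|<2\pi$ and $\chi$ is a polynomial whose degree
obeys the stated bound. Now
\[
(w*V)_n=\frac{1}{2\pi i}\int_{1-i\pi}^{1+i\pi}
  e^{nz}\tilde w(z)\widetilde V(z)\,dz.
\]
Apply Cauchy's theorem in the rectangle $|\Re z|\le1$, $|\Im z|\le\pi$, cut
along $[-1,0]$; this rectangle lies inside the disc~$|z|<2\pi$. The integrand
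takes equal values at $x+i\pi$ and~$x-i\pi$, by periodicity if~$x>0$ and
hence by analytic continuation if~$x\le0$. Thus the horizontal sides cancel.
The left side contributes~$O(e^{-n})$, leaving a Hankel loop that starts and
ends at~$-1$.

On this loop, expand
\[
\tilde w\widetilde V=z^{-\alpha-\beta-1}\chi(\log z)A^w
  +z^{-\beta-1}\chi(\log z)B^w+z^{-\alpha}A^wH+B^wH
\]
about~$z=0$. The last product is analytic and contributes nothing. A
remainder~$O(|z|^q)$ with~$q>0$ contributes~$O(n^{-q-1})$, as we see by
collapsing the loop onto the cut. For each explicit term, extend the loop
to~$-\infty$, with an exponentially small error, and use
\[
\frac{1}{2\pi i}\int_{-\infty}^{0^+}e^{nz}z^{-c}\,dz
  =\frac{n^{c-1}}{\Gamma(c)}
\]
and its derivatives with respect to~$c$. The first three products yield the
three sums in~\eqref{eq: powers}, with the stated values when~$l=0$. Finally,
if $l=0$ and $\beta$ is a positive integer, then $H$ contains~$z^k$ only for
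odd~$\beta+k$, because $\zeta$ vanishes at the negative even integers. The
same is true of~$A^aH$, since $A^a$ is even.
\end{proof}

The second lemma concerns samples of a function that vanishes to high order
at the origin. Its proof uses a device from the theory of convolution
quadrature~\cite{Lubich1988}.

\begin{lemma}\label{lem: flat}
Let $w\in\{a,b\}$ and $K>0$, and let $q>K+1$ be an integer. If
$\Psi\in C^q[0,1]$ and $\Psi^{(i)}(0)=0$ for $0\le i\le q$, then
for~$n\ge1$,
\begin{multline*}
n^{-\alpha}\sum_{j=1}^nw_{n-j}\Psi(j/n)
  =\sum_{p<K}A^w_p\,n^{-p}\bigl(J\Psi^{(p)}\bigr)(1)\\
  +\sum_{p+\alpha<K}B^w_p\,n^{-p-\alpha}\Psi^{(p)}(1)
  +O\bigl(n^{-K}\|\Psi\|_{C^q}\bigr).
\end{multline*}
\end{lemma}
\begin{proof}
Extend~$\Psi$ to a function in~$C^q(\R)$ supported in~$[0,2]$ and with a
comparable norm. Then $|\hat\Psi(z)|\le C|z|^{-q}\|\Psi\|_{C^q}$ on the
line~$\Re z=1$. Summing the inversion formulae for~$\Psi(1-k/n)$, we see
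that the left side equals
\[
\frac{1}{2\pi i}\int_{1-i\infty}^{1+i\infty}
  e^z\,n^{-\alpha}\tilde w(z/n)\,\hat\Psi(z)\,dz.
\]
The two sums on the right are given by the same integral, with
$n^{-\alpha}\tilde w(z/n)$ replaced by
\[
\sum_{p<K}A^w_p\,n^{-p}z^{p-\alpha}
  +\sum_{p+\alpha<K}B^w_p\,n^{-p-\alpha}z^p.
\]
The two multipliers differ by at most~$C(|z|/n)^K$. For $1\le|z|\le n$ this
follows from~\eqref{eq: symbol}. For $|z|>n$ it holds term by term, since the
weights are non-negative and so
$n^{-\alpha}|\tilde w(z/n)|\le n^{-\alpha}\tilde w(1/n)\le C$. The result
follows because $q>K+1$.
\end{proof}

We now describe our grid functions. Let $\Lambda$ stand for either
$\Lambda_0$ or~$\Lambda_1$. Each of these sets is closed under addition, lies
in~$[1,\infty)$ and has finitely many elements below any bound, and
\begin{equation}\label{eq: shift}
\alpha+\Lambda_0\subseteq\Lambda_1\subseteq\Lambda_0.
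\end{equation}
Let $I(\Lambda)$ be the set of pairs~$(\gamma,l)$ in which
$\gamma\in\Lambda\cup\{0\}$ and $l$ is an integer with
$0\le l\le\gamma/\delta$; if $\alpha$ is irrational we allow only~$l=0$. Put
$\mu_{\gamma l}(n)=n^{-\gamma}(\log n)^l$. Fix a number~$K>1$ not
in~$\Lambda_0$, and integers $q>K+1$ and~$L>K+q$.

Write $\theta=t\,d/dt$, and let $\cS$ consist of those
$\phi\in C^\infty(0,T]$ for which $\theta^k\phi$ is bounded for
every~$k\ge0$. This algebra is closed under composition with smooth
functions, and contains $t^\sigma$ for all~$\sigma\ge0$. Let $\cC(\Lambda)$
be the space of grid functions of the form
\begin{equation}\label{eq: class C}
v_n=\sum_{\substack{(\gamma,l)\in I(\Lambda)\\ \gamma<K}}
  \mu_{\gamma l}(n)\phi_{\gamma l}(t_n)+O(n^{-K}),
  \qquad\phi_{\gamma l}\in\cS,
\end{equation}
where the remainder is uniform in $h$ and~$n$. The coefficients are unique,
as one sees by taking $h=t/n$ and letting~$n\to\infty$. We call
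$v^\circ=\phi_{00}$ the \emph{leading term} of~$v$.

The space~$\cC(\Lambda)$ is not preserved by $P$ or~$Q$, because the
remainder in~\eqref{eq: class C} is not small during the first few steps,
and these steps affect all later ones. We must therefore record more
information there. A \emph{layer term of weight~$\sigma$} is a grid
function~$h^\sigma V_n$, with $V_n$ independent of~$h$, of one of two types:
\begin{enumerate}
\item[(i)] $\sigma\ge0$ is an integer and $V_n=cn^\sigma$;
\item[(ii)] $\sigma=i+k\alpha$ for integers $i\ge0$ and~$k\ge1$, and $V_n$
has a complete asymptotic expansion
\[
V_n\sim\sum_{(\gamma,l)\in I(\Lambda),\ l\le\sigma/\delta}
  c_{\gamma l}\,n^{\sigma-\gamma}(\log n)^l.
\]
\end{enumerate}
If $\alpha$ is irrational, we also require in~(ii) that $c_{\gamma0}=0$
unless $\sigma-\gamma$ belongs to
\[
Z=\{0,1,2,\dots\}\cup\{\,j+k\alpha:j\in\mathbb Z,\ k\ge1\,\}.
\]
In that case $Z$ is closed under addition and contains no negative integer.
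A layer term equals $t_n^\sigma n^{-\sigma}V_n$, so it belongs
to~$t^\sigma\cC(\Lambda)$. Finally, define
\[
\cA(\Lambda)=\{\text{finite sums of layer terms}\}+t^L\cC(\Lambda)
  \subseteq\cC(\Lambda).
\]
For $v\in\cA(\Lambda)$ the leading term is continuous on~$[0,T]$. Vectors and
matrices belong to these spaces if their entries do.

\begin{theorem}\label{thm: closure}
The spaces $\cA(\Lambda)$ have the following properties.
\begin{enumerate}
\item If $v\in\cA(\Lambda)$ is vector-valued and $H\in C^\infty$, then
$H(v)\in\cA(\Lambda)$, with leading term~$H(v^\circ)$.
\item If $v\in\cA(\Lambda)$, then $\max_n|v_n-v^\circ(t_n)|\to0$ as~$h\to0$.
If in addition $v_n=O(t_n^L)$, then $v\in t^L\cC(\Lambda)$.
\item Let $v^\circ(0)=0$. If $v\in\cA(\Lambda_0)$ then
$Pv\in\cA(\Lambda_0)$, and if $v\in\cA(\Lambda_1)$ then
$Qv\in\cA(\Lambda_1)$. In both cases the leading term is~$Jv^\circ$.
\item If $v\in\cA(\Lambda_0)$ and $v^\circ\equiv0$, then
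$h^\alpha v\in\cA(\Lambda_1)$, with zero leading term.
\end{enumerate}
\end{theorem}
\begin{proof}
See Lemmas \ref{lem: algebra}--\ref{lem: shift} in
Section~\ref{sec: technical}.
\end{proof}

\section{Error expansions}\label{sec: error}
We start with two standard facts, on stability and on regularity, proved in
the form that we need. Constants may depend on $\alpha$, $m$, $T$, $K$ and
the problem, but never on $h$ or~$n$.

\begin{lemma}\label{lem: stability}
There is a constant~$C_0$ such that, pointwise,
\begin{equation}\label{eq: Lipschitz}
|\Phi_i(u)-\Phi_i(v)|\le C_0P|u-v|\quad\text{for $0\le i\le m$.}
\end{equation}
If $\beta>-1$ and $|\Phi_m(v)-v|\le\epsilon t^\beta$, then
$|U-v|\le C_\beta\,\epsilon t^\beta$.
\end{lemma}
\begin{proof}
In~\eqref{eq: Phi}, the term $-a_0h^\alpha f(v)$ cancels the diagonal part
of~$Qf(v)$. Since $0<a_k\le Cb_k$ for~$k\ge1$, induction on~$i$
gives~\eqref{eq: Lipschitz}. If $j\ge1$ and $t_j\le s\le t_{j+1}$, then
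$t_j^\beta\le2s^\beta$. Hence $Pt^\beta\le2Jt^\beta$, and
\begin{equation}\label{eq: P powers}
P^kt^\beta\le\frac{2^k\Gamma(1+\beta)}{\Gamma(1+\beta+k\alpha)}\,
  t^{\beta+k\alpha}.
\end{equation}
We have $|U-v|\le\epsilon t^\beta+C_0P|U-v|$, and $P$ is strictly lower
triangular with non-negative entries. Thus
$|U-v|\le\epsilon\sum_k(C_0P)^kt^\beta\le C_\beta\,\epsilon t^\beta$.
\end{proof}

\begin{lemma}[cf.~\cite{Lubich1983}]\label{lem: regularity}
If $F\in C^r$ for some $1\le r\le\infty$, and $\partial_yF$ is bounded, then
$y(t)=Y(t,t^\alpha)$ for some~$Y\in C^r(\R^2)$.
\end{lemma}
\begin{proof}
Write $G(t)=G_*(t,t^\alpha)$ with $G_*$ a polynomial. For
$(\tau,s)\in\R^2$, the Volterra equation
\[
u(x)=G_*(\tau x,sx^\alpha)
  +s\int_0^x\frac{(x-x')^{\alpha-1}}{\Gamma(\alpha)}\,
  F\bigl(\tau x',s(x')^\alpha,u(x')\bigr)\,dx'
\]
has a unique solution $u\in C[0,1]$. The right side is a $C^r$ map
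of~$(\tau,s,u)$ into~$C[0,1]$. Its derivative with respect to~$u$ is a
Volterra operator, with spectral radius zero. By the implicit function
theorem, $Y(\tau,s)=u(1)$ is~$C^r$. For $(\tau,s)=(t,t^\alpha)$ the solution
is $u(x)=y(tx)$.
\end{proof}

In this section we write $g(t)=f(t,y(t))$, so that $g(0)=0$. Diethelm, Ford
and Freed~\cite{DFF2004} also conjectured that, for $0<\alpha<1$ and
$f\in C^2$, the error is $O(h^{1+\alpha})$ on every interval that stays away
from~$t=0$. The next theorem confirms this. Its proof is essentially the
argument that Dixon~\cite{Dixon1985} gave for product integration rules, and
we claim little novelty for it.

\begin{theorem}\label{thm: basic}
Let $0<\alpha<1$ and $m\ge1$. If $F\in C^2$ and $\partial_yF$ is bounded,
then
\[
|U_n-y(t_n)|\le Ct_n^{\alpha-1}h^{1+\alpha}\quad\text{for $0<t_n\le T$.}
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem: regularity} gives $|g'(s)|\le Cs^{\alpha-1}$ and
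$|g''(s)|\le Cs^{\alpha-2}$. The errors in the piecewise constant and
piecewise linear interpolants of~$g$ are therefore bounded by
$Chs^{\alpha-1}$ and $Ch^2(s+h)^{\alpha-2}$, respectively. Apply~$J$, in the
second case splitting the integral at~$t_n/2$, to obtain
\[
|(P-J)g|\le Cht^{2\alpha-1},\qquad
|(Q-J)g|\le C\bigl(h^{1+\alpha}t^{\alpha-1}+h^2t^{2\alpha-2}\bigr)
  \le Ch^{1+\alpha}t^{\alpha-1}
\]
at the grid points. By~\eqref{eq: Phi}, $\Phi_0(y)-y=(P-J)g$ and
\[
|\Phi_i(y)-y|\le|(Q-J)g|+Ch^\alpha|\Phi_{i-1}(y)-y|.
\]
Thus $|\Phi_m(y)-y|\le Ch^{1+\alpha}t^{\alpha-1}$, and
Lemma~\ref{lem: stability} completes the proof.
\end{proof}

We return to the assumption~\eqref{eq: F}. For the rest of this section, let
$\Phi=\Phi_m$, let $\Lambda=\Lambda_0$ if~$m=0$ and $\Lambda=\Lambda_1$
if~$m\ge1$, and put
\[
\cV(\Lambda)=\{\,v\in\cA(\Lambda):v^\circ=y\,\}.
\]
Our plan is to construct $v\in\cV(\Lambda)$ with a very small residual
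$\Phi(v)-v$. The first step deals with small~$t$.

\begin{lemma}\label{lem: layer}
The map $\Phi$ takes $\cV(\Lambda)$ into itself, and there exists
$v\in\cV(\Lambda)$ such that $\Phi(v)-v\in t^L\cC(\Lambda)$.
\end{lemma}
\begin{proof}
We use Theorem~\ref{thm: closure} throughout. Since $t$ and $t^\alpha$ are
layer terms, part~1 shows that $G$ and $y=Y(t,t^\alpha)$ belong
to~$\cA(\Lambda)$. In particular, $y\in\cV(\Lambda)$.

If $v\in\cV(\Lambda)$, then $f(v)\in\cA(\Lambda)$ has leading term~$g$.
Because $g(0)=0$ and $G+Jg=y$, part~3 gives $\Phi_0(v)\in\cV(\Lambda_0)$.
Suppose that $1\le i\le m$ and $\Phi_{i-1}(v)\in\cV(\Lambda_0)$. Then the
square bracket in~\eqref{eq: Phi} lies in~$\cA(\Lambda_0)$ and has zero
leading term, so parts 3 and~4 give
$\Phi_i(v)\in\cV(\Lambda_1)\subseteq\cV(\Lambda_0)$. This proves the first
assertion.

Now let $v$ be the result of applying~$\Phi$ to~$y$ a total of $k$ times,
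where $k\alpha\ge L$. By \eqref{eq: Lipschitz} and~\eqref{eq: P powers},
\[
|\Phi(v)-v|\le(C_0P)^k|\Phi(y)-y|\le Ct^{k\alpha}\le Ct^L,
\]
and part~2 shows that $\Phi(v)-v\in t^L\cC(\Lambda)$.
\end{proof}

The second step uses the linearized equation, whose coefficient
$M(t)=\partial_yf(t,y(t))$ belongs to~$\cS$ by Lemma~\ref{lem: regularity}.

\begin{lemma}\label{lem: linear}
If $\beta\ge0$ and $\rho\in t^\beta\cS$, then the equation
$\eta=\rho+J(M\eta)$ has a solution $\eta\in t^\beta\cS$.
\end{lemma}
\begin{proof}
A function~$u$ belongs to~$t^\beta\cS$ if and only if
$\theta^ku=O(t^\beta)$ for all~$k$. The substitution $s=tx$
in~\eqref{eq: Volterra} shows that $\theta Ju=\alpha Ju+J\theta u$. Hence
$\theta^k(JM)^i\rho$ is a sum of at most $(2i+1)^k$ terms, each a power
of~$\alpha$ times an expression
\[
J(\theta^{k_1}M)\cdots J(\theta^{k_i}M)\,\theta^{k_0}\rho,
\qquad k_0+\dots+k_i\le k.
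\]
Each term is bounded by $C_k^{i+1}t^{\beta+i\alpha}/\Gamma(1+i\alpha)$. The
series $\eta=\sum_{i\ge0}(JM)^i\rho$ may therefore be differentiated term by
term, and $\theta^k\eta=O(t^\beta)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm: main}
Assume \eqref{eq: F}, and let $\Lambda=\Lambda_0$ if~$m=0$ and
$\Lambda=\Lambda_1$ if~$m\ge1$. There exist functions
$\phi_{\gamma l}\in\cS$ such that, for every $K>0$ not in~$\Lambda$,
\[
\biggl|U_n-y(t_n)
  -\sum_{\substack{(\gamma,l)\in I(\Lambda)\\ 0<\gamma<K}}
  n^{-\gamma}(\log n)^l\phi_{\gamma l}(t_n)\biggr|
  \le C_K\,t_n^{-K}h^K\quad\text{for $0<t_n\le T$.}
\]
\end{theorem}
\begin{proof}
We may enlarge~$K$, because terms with~$\gamma>K$ can afterwards be moved
into the remainder. It thus suffices to take $K$ as in
Section~\ref{sec: integral rep} and to show that $U\in\cV(\Lambda)$. The
coefficients are independent of~$K$ by uniqueness.

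List the finitely many pairs $(\gamma,l)\in I(\Lambda)$ with $\gamma<K$ in
order of decreasing size of~$\mu_{\gamma l}(n)$ for large~$n$. Suppose that
$v\in\cV(\Lambda)$, that $r=\Phi(v)-v$ lies in~$t^L\cC(\Lambda)$, and that the
coefficients of~$r$ vanish for all pairs preceding a given pair~$(\gamma,l)$
with~$\gamma>0$. By Lemma~\ref{lem: layer}, such a~$v$ exists for the first
pair after~$(0,0)$. We will modify~$v$ so as to remove the coefficient
of~$\mu_{\gamma l}$ as well.

Write this coefficient as $t^\gamma\rho(t)$, with
$\rho\in t^{L-\gamma}\cS$. Let $\eta\in t^{L-\gamma}\cS$ be given by
Lemma~\ref{lem: linear}, and put
\[
\Delta_n=\mu_{\gamma l}(n)\,t_n^\gamma\eta(t_n)
  =h^\gamma(\log n)^l\eta(t_n).
\]
Then $\Delta\in t^L\cC(\Lambda)$ and $v+\Delta\in\cV(\Lambda)$. The new
residual
\[
r'=r-\Delta+\Phi(v+\Delta)-\Phi(v)
\]
belongs to~$\cA(\Lambda)$ by Lemma~\ref{lem: layer}, and is $O(t^L)$
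by~\eqref{eq: Lipschitz}. Hence $r'\in t^L\cC(\Lambda)$.

Fix $t\in(0,T]$, take $h=t/n$, put $\kappa_n=h^\gamma(\log n)^l$, and
let~$n\to\infty$. Then $r_n/\kappa_n\to\rho(t)$ and
$\Delta_n/\kappa_n=\eta(t)$. Moreover, for $1\le j\le n$,
\[
\biggl|\frac{\Delta_j}{\kappa_n}-\eta(t_j)\biggr|
  \le l\,\frac{\log(t/t_j)}{\log n}\,|\eta(t_j)|\le\frac{C}{\log n}.
\]
Both $v$ and $v+\Delta$ converge uniformly to~$y$, by part~2 of
Theorem~\ref{thm: closure}, so
\[
\kappa_n^{-1}\bigl[f(v+\Delta)-f(v)\bigr]_j=(M\eta)(t_j)+o(1)
\quad\text{uniformly for $1\le j\le n$.}
\]
The operators $P$ and $Q$ are uniformly bounded in the maximum norm, and
they converge to~$J$ on continuous functions that vanish at~$0$.
By~\eqref{eq: Lipschitz}, replacing $v$ with~$v+\Delta$ changes the last term
in~\eqref{eq: Phi} by only~$O(h^\alpha\kappa_n)$. Therefore
\[
r'_n/\kappa_n\to\rho(t)-\eta(t)+J(M\eta)(t)=0.
\]
As $\kappa_n=t^\gamma\mu_{\gamma l}(n)$ and $t$ is arbitrary, the
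coefficients of~$r'$ vanish for $(\gamma,l)$ and for all preceding pairs.

After finitely many such steps, we reach $v\in\cV(\Lambda)$ with
\[
|\Phi(v)-v|_n\le Ct_n^Ln^{-K}=Ch^Kt_n^{L-K}.
\]
Lemma~\ref{lem: stability} gives the same bound for~$|U_n-v_n|$. Hence
$U-v$ lies in $t^L\cC(\Lambda)$ and has zero leading term, so
$U\in\cV(\Lambda)$.
\end{proof}

Suppose that $F$ is smooth only near the graph of a solution that exists
on~$[0,T]$, or that $\partial_yF$ is unbounded, as for a Riccati equation.
Multiply~$F$ by a cutoff equal to~$1$ near that graph. For the modified
problem, $U$ and the intermediate values $\Phi_i(U)$ lie in~$\cV(\Lambda_0)$,
so they converge uniformly to~$y$. The cutoff thus has no effect once $h$ is
small, and Theorem~\ref{thm: main} remains valid for all sufficiently
small~$h$. The same applies to Theorem~\ref{thm: basic}, using the bounds in
its proof.

\begin{corollary}\label{cor: extrapolation}
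Let $X(N)$ be the value of~$U_N$ computed with $h=T/N$, and put
$(\mathsf DX)(N)=X(2N)$. Under the assumptions of Theorem~\ref{thm: main},
\[
\biggl(\prod_{(\gamma,l)\in I(\Lambda),\ 0<\gamma<K}
  \frac{2^\gamma\mathsf D-1}{2^\gamma-1}\biggr)X(N)=y(T)+O(N^{-K}).
\]
\end{corollary}
\begin{proof}
The factors commute, fix constants and preserve the order of the remainder.
The factor $2^\gamma\mathsf D-1$ maps $N^{-\gamma}\chi(\log N)$, where $\chi$
is a polynomial, to a function of the same form with a polynomial of lower
degree. It is repeated once for each admissible~$l$.
\end{proof}

\section{Technical proofs}\label{sec: technical}
We now establish Theorem~\ref{thm: closure}. The proofs repeatedly use the
facts that $I(\Lambda)$ is closed under addition, that each
$\mu_{\gamma l}$ is bounded, and that $\mu_{\gamma l}=O(n^{-K})$ whenever
$\gamma\ge K$. The last of these holds because $K\notin\Lambda_0$.

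\begin{lemma}\label{lem: algebra}
Parts 1 and 2 of Theorem~\ref{thm: closure} hold.
\end{lemma}
\begin{proof}
By the remarks above, $\cC(\Lambda)$ is an algebra. If $v\in\cC(\Lambda)$,
then $v$ is bounded and $v-v^\circ=O(n^{-1/2})$. Expand a smooth function~$H$
about~$v^\circ$, with a remainder of order at least~$2K$. The Taylor
coefficients belong to~$\cS$, so $H(v)\in\cC(\Lambda)$, with leading
term~$H(v^\circ)$.

A product of layer terms is a layer term, and $t^L\cC(\Lambda)$ is an ideal
in~$\cC(\Lambda)$. Hence $\cA(\Lambda)$ is also an algebra. Let
$v\in\cA(\Lambda)$ and put $u=v-v^\circ(0)$. Every non-constant layer term has
weight at least~$\delta$, so
\begin{equation}\label{eq: t delta}
u=t^\delta c\quad\text{for some $c\in\cC(\Lambda)$.}
\end{equation}
Choose $k$ with $k\delta\ge L$. Taylor's theorem at the point~$v^\circ(0)$
expresses $H(v)$ as a polynomial in~$u$, which lies in~$\cA(\Lambda)$, plus a
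sum of terms $u^\kappa H_\kappa(u)$, where $\kappa$ is a multi-index of
length~$k$ and $H_\kappa$ is smooth. These terms lie in~$t^L\cC(\Lambda)$,
which proves part~1.

By~\eqref{eq: t delta},
\[
|v_n-v^\circ(t_n)|=t_n^\delta|c_n-c^\circ(t_n)|
  \le Ct_n^\delta n^{-\delta/2}\le Ch^{\delta/2}.
\]
Finally, layer terms of weight at least~$L$ belong to~$t^L\cC(\Lambda)$.
Collecting the others by weight, we have
$v_n=\sum_{\sigma<L}h^\sigma V_{\sigma,n}+t_n^Lc'_n$ with
$c'\in\cC(\Lambda)$. If $v_n=O(t_n^L)$, then on fixing~$n$ and
letting~$h\to0$ we find that every $V_{\sigma,n}$ is zero.
\end{proof}

In the next two lemmas, $(W,w,\Lambda)$ is either $(P,b,\Lambda_0)$
or~$(Q,a,\Lambda_1)$. In both cases, \eqref{eq: AB} shows that
\begin{equation}\label{eq: exponents}
A^w_p\ne0\ \Longrightarrow\ p\in\Lambda\cup\{0\},\qquad
B^w_p\ne0\ \Longrightarrow\ p+\alpha\in\Lambda.
\end{equation}

\begin{lemma}\label{lem: W layer}
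If $v$ is a layer term of weight~$\sigma>0$, then $Wv$ is a layer term of
type~(ii) and weight~$\sigma+\alpha$.
\end{lemma}
\begin{proof}
Let $v=h^\sigma V$, so that $Wv=h^{\sigma+\alpha}w*V$. We must expand $w*V$
in terms $n^{\sigma+\alpha-\gamma'}(\log n)^{l'}$ and check that the
pairs~$(\gamma',l')$ are admissible.

First consider a single term $n^{\sigma-\gamma}(\log n)^l$ of~$V$. The three
sums in~\eqref{eq: powers} have, respectively,
\[
\gamma'=\gamma+p,\qquad\gamma'=\gamma+p+\alpha,\qquad\gamma'=\sigma+1+p.
\]
In the first two sums, $\gamma'\in\Lambda\cup\{0\}$
by~\eqref{eq: exponents}. In the third, $\gamma'\in\Lambda_0$ always, and
$\gamma'\in\Lambda_1$ if $v$ has type~(ii). If $v$ has type~(i) and $w=a$,
then the last part of Lemma~\ref{lem: powers} shows that only even
integers~$\gamma'$ occur, so again $\gamma'\in\Lambda_1$.

Logarithms appear only in the first two sums, where $\gamma'\ge\gamma$. We
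know that $l\le\min(\sigma,\gamma)/\delta$, and we require
$l'\le\min(\sigma+\alpha,\gamma')/\delta$. This is immediate if $l'\le l$.
Otherwise $l'=l+1$ and $\sigma-\gamma$ is a negative integer, so
$\gamma\ge\sigma+1$ and
\[
l'\le(\sigma+\delta)/\delta\le\min(\sigma+\alpha,\gamma')/\delta.
\]

If $\alpha$ is irrational, then $l=0$ and $\beta=\sigma-\gamma\in Z$. Thus
$\beta$ is not a negative integer and no logarithm is created. The exponents
$\beta+\alpha-p$ and $\alpha-1-p$ belong to~$Z$. So does $\beta-p$, unless
$\beta$ is an integer and $p>\beta$, in which case $\varpi_p=0$.

It remains to treat the remainder in the expansion of~$V$, which arises only
for type~(ii). Given an integer~$k\ge1$, take so many terms that the
remainder satisfies $\rho_j=O(j^{-k-2})$. The binomial series gives, for
$1\le j\le n/2$,
\[
w_{n-j}=\sum_{p<k}n^{\alpha-1-p}\chi_p(j)+O(n^{\alpha-1-k}j^k),
\]
where $\chi_p$ is a polynomial of degree at most~$p$. Since
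$\sum_{i\le n}w_i=O(n^\alpha)$, the terms with~$j>n/2$ contribute
$O(n^{\alpha-k-2})$ to~$(w*\rho)_n$. Also,
$\sum_{j>n/2}\chi_p(j)\rho_j=O(n^{p-k-1})$. Therefore
\[
(w*\rho)_n=\sum_{p<k}n^{\alpha-1-p}\sum_{j=1}^\infty\chi_p(j)\rho_j
  +O(n^{\alpha-1-k}).
\]
These powers are the same as those in the third sum of~\eqref{eq: powers}.
As $k$ is arbitrary, $w*V$ has a complete expansion of the required form.
\end{proof}

\begin{lemma}\label{lem: W flat}
The operator $W$ maps $t^L\cC(\Lambda)$ into itself, and part~3 of
Theorem~\ref{thm: closure} holds.
\end{lemma}
\begin{proof}
The function $t_j^Lj^{-K}=h^Kt_j^{L-K}$ increases with~$j$. Since the weights
are non-negative, $W$ preserves the bound~$O(t_n^Ln^{-K})$.

Next, let $v_j=t_j^L\mu_{\gamma l}(j)\phi(t_j)$, with $\gamma<K$ and
$\phi\in\cS$. Put $t=t_n$ and write $\log j=\log n+\log(j/n)$. Then
\[
(Wv)_n=t^{L+\alpha}\sum_{i=0}^l\binom li\mu_{\gamma,l-i}(n)\,
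  n^{-\alpha}\sum_{j=1}^nw_{n-j}\Psi_{i,t}(j/n),
\]
where $\Psi_{i,t}(x)=x^{L-\gamma}(\log x)^i\phi(tx)$. Because $L-\gamma>q$,
the functions~$\Psi_{i,t}$ satisfy the hypotheses of Lemma~\ref{lem: flat},
with $C^q$ norms bounded uniformly in~$t$. Applying $(t\partial_t)^k$
to~$\Psi_{i,t}$ merely replaces $\phi$ by~$\theta^k\phi$. Hence
$(J\Psi_{i,t}^{(p)})(1)$ and $\Psi_{i,t}^{(p)}(1)$ belong to~$\cS$ as
functions of~$t$, for each $p<K$. Lemma~\ref{lem: flat} and
\eqref{eq: exponents} now show that $Wv\in t^L\cC(\Lambda)$; no power
of~$\log n$ is increased and no exponent~$\gamma$ is decreased.

If $v\in\cA(\Lambda)$ and $v^\circ(0)=0$, then $v$ is a sum of layer terms of
positive weight and an element of~$t^L\cC(\Lambda)$. Together with
Lemma~\ref{lem: W layer}, this gives $Wv\in\cA(\Lambda)$. Since $v$ converges
uniformly to the continuous function~$v^\circ$, so do both of its
interpolants, and therefore $(Wv)^\circ=Jv^\circ$.
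\end{proof}

\begin{lemma}\label{lem: shift}
Part 4 of Theorem~\ref{thm: closure} holds.
\end{lemma}
\begin{proof}
Write $v$ as a sum of layer terms and a term~$t^Lc$ with
$c\in\cC(\Lambda_0)$, and subtract from each summand its own leading term.
The sum is unchanged, because $v^\circ\equiv0$. The layer terms of type~(i)
disappear, and in the remaining summands every exponent~$\gamma$ belongs
to~$\Lambda_0$. Multiplication by $h^\alpha=t_n^\alpha n^{-\alpha}$
replaces $\gamma$ by~$\gamma+\alpha$, which lies in~$\Lambda_1$
by~\eqref{eq: shift}. For a layer term it also replaces $\sigma$
by~$\sigma+\alpha$, leaving $\sigma-\gamma$ and~$l$ as they were. All the
conditions defining~$\cA(\Lambda_1)$ are thus met.
\end{proof}

\section{Examples}\label{sec: examples}
Both examples use the Adams method, $m=1$, and are worked out analytically.
For the first, take a real number~$\lambda\ne0$ and a nonzero real function
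$g\in C_c^\infty(0,\infty)$, and consider the scalar problem
\begin{equation}\label{eq: example}
D^\alpha y=\lambda\bigl(y-Jg(t)\bigr)+g(t),\quad
\text{with zero initial values.}
\end{equation}
Its solution is $y=Jg$. The functions $f$, $y$ and $D^\alpha y=g$ are all
$C^\infty$, including at~$t=0$.

\begin{theorem}\label{thm: example}
For the problem~\eqref{eq: example}, there are continuous functions
$E_\gamma$ on~$[0,\infty)$ such that, for all $K>0$ and~$T>0$,
\[
U_n-y(t_n)=\sum_{\gamma\in\Lambda_0,\ \gamma<K}h^\gamma E_\gamma(t_n)+O(h^K)
\quad\text{as $h\to0$, for $0<t_n\le T$.}
\]
The function $E_\gamma$ does not vanish identically if $\gamma=2$, or if
$\gamma=1+k\alpha$ or $\gamma=2+k\alpha$ for some~$k\ge1$.
\end{theorem}
\begin{proof}
By~\eqref{eq: Phi}, the error $E=U-y$ is the unique solution of the explicit
recurrence
\begin{equation}\label{eq: E}
E=(Q-J)g+\lambda QE+\lambda a_0h^\alpha\bigl[(P-J)g+\lambda PE-E\bigr].
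\end{equation}
Let $Q$ act on functions that vanish for~$t\le0$ by
$Qu(t)=h^\alpha\sum_ka_ku(t-kh)$, and likewise for~$P$. The corresponding
Laplace multipliers are $\hat Q=h^\alpha\tilde a(hz)$ and
$\hat P=h^\alpha\tilde b(hz)$. Put
\[
\mathcal R(z)=
\frac{\hat Q-z^{-\alpha}+\lambda a_0h^\alpha(\hat P-z^{-\alpha})}
{1+\lambda a_0h^\alpha-\lambda\hat Q-\lambda^2a_0h^\alpha\hat P},
\]
and fix $c\ge1$ with $|\lambda|c^{-\alpha}\le1/4$. For $\Re z\ge c$ we have
$|h^\alpha\tilde w(hz)|\le h^\alpha\tilde w(hc)$, which tends
to~$c^{-\alpha}$ as~$h\to0$. Thus, for small~$h$, the function $\mathcal R$
is analytic and uniformly bounded in this half-plane, where $\hat g$ decays
faster than any power of~$|z|$. It follows that
\begin{equation}\label{eq: E integral}
E(t)=\frac{1}{2\pi i}\int_{c-i\infty}^{c+i\infty}
  e^{zt}\mathcal R(z)\hat g(z)\,dz
\end{equation}
vanishes for~$t\le0$ and satisfies \eqref{eq: E} for all~$t$. At the grid
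points it therefore equals the error.

Put $x=hz$, $\xi=x^\alpha$ and $\omega=\lambda z^{-\alpha}$, so that
$|\omega|\le1/4$ and $\lambda h^\alpha=\omega\xi$. By~\eqref{eq: symbol}, if
$|x|$ is small then $\mathcal R=z^{-\alpha}R(x,\xi,\omega)$, where
\begin{equation}\label{eq: R}
R=\frac{S}{(1-\omega)(1+a_0\omega\xi)-\omega S}
\end{equation}
and
\[
S=A^a(x)-1+\xi B^a(x)+a_0\omega\xi\bigl[A^b(x)-1+\xi B^b(x)\bigr].
\]
Regard $x$ and $\xi$ as independent variables. Since $S=0$ when~$x=0$,
\[
R=\sum_{j\ge1}\sum_{k\ge0}R_{jk}(\omega)x^j\xi^k,
\]
where the $R_{jk}$ are rational functions. The series converges for small
$|x|$ and~$|\xi|$, uniformly for~$|\omega|\le1/4$. With
$R_\gamma=\sum_{j+k\alpha=\gamma}R_{jk}$, we obtain
\[
\biggl|\mathcal R(z)-z^{-\alpha}\sum_{\gamma<K}R_\gamma(\omega)(hz)^\gamma
  \biggr|\le C|hz|^K\quad\text{for $\Re z=c$.}
\]
Indeed, the series gives this bound when $|hz|$ is small, and otherwise it
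holds term by term. Inserting it in~\eqref{eq: E integral} proves the
expansion, with
\[
\hat E_\gamma(z)=z^{\gamma-\alpha}R_\gamma(\lambda z^{-\alpha})\hat g(z).
\]

We must show that the rational function~$R_\gamma$ is nonzero for the stated
values of~$\gamma$, and we do so by letting~$\omega\to\infty$. Put
$u=a_0\omega\xi$. By~\eqref{eq: R}, $\omega R$ is an analytic function of
$(x,u,1/\omega)$ near the origin, and at~$1/\omega=0$ it equals
\[
\frac{1+u}{A^a+uA^b}-1=\frac{1}{A^a}-1
  +\sum_{k\ge1}(-u)^k\,\frac{(A^b)^{k-1}(A^b-A^a)}{(A^a)^{k+1}}
  =\sum_{j,k}c_{jk}x^ju^k.
\]
Hence $R_{jk}(\omega)=c_{jk}a_0^k\omega^{k-1}+O(\omega^{k-2})$. Using
$A^a=1+x^2/12+O(x^4)$ and $A^b=1-x/2+x^2/6+O(x^3)$, we find that
\[
c_{20}=-\frac1{12},\qquad c_{1k}=\frac{(-1)^{k+1}}{2},\qquad
c_{2k}=(-1)^k\,\frac{3k-2}{12}\qquad\text{for $k\ge1$.}
\]
None of these numbers is zero. Among the representations $\gamma=j+k\alpha$,
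take the one with the largest~$k$. It has the smallest~$j$, so for the stated
values of~$\gamma$ it has $j\le2$ and $(j,k)\ne(1,0)$. The corresponding
$R_{jk}$ dominates the others as~$\omega\to\infty$, and therefore
$R_\gamma\not\equiv0$.
\end{proof}

\begin{corollary}\label{cor: false}
Suppose that $\alpha$ is not an integer. Put $\gamma_*=2+2\alpha$ if
$2\alpha$ is an odd integer, and $\gamma_*=1+2\alpha$ otherwise. There exists
$T>0$ such that, for the problem~\eqref{eq: example}, no expansion of the
form~\eqref{eq: conjecture} holds with~$k_3>\gamma_*$.
\end{corollary}
\begin{proof}
The number~$\gamma_*$ is neither an even integer nor of the form~$j+\alpha$.
Choose $T$ with $E_{\gamma_*}(T)\ne0$, and use the uniqueness of asymptotic
expansions.
\end{proof}

When $2\alpha$ is not an integer, \eqref{eq: R} gives the first missing term
explicitly:
\[
\hat E_{1+2\alpha}(z)=\frac{\lambda a_0z}{1-\lambda z^{-\alpha}}
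  \biggl(\frac{\zeta(-\alpha)}{\Gamma(1+\alpha)}
  +\frac{\lambda a_0}{2}\,z^{-\alpha}\biggr)\hat g(z).
\]
The exponents exhibited in Theorem~\ref{thm: example} generate~$\Lambda_1$
under addition. Thus, for $m=1$, the set~$\Lambda_1$ in
Theorem~\ref{thm: main} cannot be replaced by any smaller set that is closed
under addition. We have not shown that each individual sum of these
generators occurs.

Our second example shows that the logarithms in~\eqref{eq: main} cannot be
omitted for all rational~$\alpha$. Let $\alpha=1/2$, and consider
\[
D^{1/2}y^1=t^{1/2},\qquad
D^{1/2}y^2=\bigl(y^1-\tfrac12\sqrt\pi\,t\bigr)^2,\qquad y^1(0)=y^2(0)=0,
\]
where superscripts label the components. The solution is
$y^1=\tfrac12\sqrt\pi\,t$ and $y^2=0$. Applying Lemma~\ref{lem: powers}
with~$\beta=1/2$, we see that the errors in the corrected and predicted
values of the first component are $hV_n$ and~$hV_n'$, where
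\[
V_n=\frac{\zeta(-\frac12)}{\sqrt\pi}\,n^{-1/2}+O(n^{-3/2}),\qquad
V_n'=-\frac{\sqrt\pi}{4}+O(n^{-1/2}).
\]
By~\eqref{eq: Phi}, the computed second component is
\[
h^{5/2}\Bigl[(a*V^2)_n+a_0\bigl((V'_n)^2-V_n^2\bigr)\Bigr].
\]
Here $a_0=4/(3\sqrt\pi)$ and $a_k=(\pi k)^{-1/2}+O(k^{-3/2})$. Splitting the
convolution at~$j=n/2$, we find that
\[
\sum_{j=1}^n\frac{a_{n-j}}{j}=\frac{\log n}{\sqrt{\pi n}}+O(n^{-1/2})
\quad\text{and}\quad
\sum_{j=1}^n\frac{a_{n-j}}{j^2}=O(n^{-1/2}).
\]
At $t_N=T$, the error in the second component is therefore
\[
\frac{\sqrt\pi}{12}\,h^{5/2}
  +\frac{\zeta(-\frac12)^2}{\pi^{3/2}\sqrt T}\,h^3\log\frac1h+O(h^3),
\]
and $\zeta(-\tfrac12)\ne0$. The term~$t^{1/2}$ can be replaced by a third
unknown with a constant fractional derivative, which the scheme reproduces
exactly. The same logarithm thus appears for a system whose right side is a
polynomial in $t$ and~$y$.

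\end{document}
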